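# Topological entropy of nearly integrable Hamiltonian systems of one and a half degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much chaos the exponentially small splitting of separatrices produces. Every analytic perturbation of size $\delta$ of an integrable twist map has topological entropy $O(\delta\log(1/\delta))$. If the resonant potentials are nondegenerate and some separatrix has lobes of area at least $e^{-B/\sqrt\delta}$, the entropy equals $(\log T-\log\log T+O(1))/T$, where the time $T$ is given explicitly by the lobe areas. The perturbation need not be a trigonometric polynomial. For the standard map with small parameter $k$, the entropy is $\pi^{-2}k\,(\log\frac1k-\log\log\frac1k+O(1))$.

## 1 Introduction

Consider a real-analytic Hamiltonian
$$h(x,I,\tau;\delta)=h_0(I)+\delta h_1(x,I,\tau;\delta),\qquad (x,\tau)\in\mathbb T^2,\quad h_0''>0,\tag{1}$$
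or, more generally, an analytic exact symplectic map at distance $O(\delta)$ from an integrable twist map. Most invariant curves survive. A typical resonant curve is replaced by a zone of width of order $\sqrt\delta$, containing a hyperbolic periodic orbit whose Lyapunov exponent has the same order.

The separatrices of this orbit are exponentially close to each other [Ne, FS]. Asymptotic formulas for the area of their lobes, of the form $K\delta^{\beta}e^{-a/\sqrt\delta}$, are known for the standard map [Ge], for forced pendulums [DS, Tr1], and for resonances of (1) when $h_1$ is a trigonometric polynomial in $x$ [BFGS, Gu]. For recent work on maps and billiards see [BGM, BFLS].

A main reason to prove such formulas is that they give a horseshoe, hence positive topological entropy. They do not say how large the entropy is. The size of the lobes suggests that it is exponentially small, while the Lyapunov exponents allow it to be of order $\sqrt\delta$. We show that the correct order is $\delta\log(1/\delta)$, and we compute the constant.

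The explanation is simple. Suppose the lobes have area $\mathcal A$ and the saddle has exponent $\chi$. An orbit of the stochastic layer needs at least about $T=\chi^{-1}\log(1/\mathcal A)$ iterates to pass the saddle, and $T$ is of order $1/\delta$. All longer passage times occur, in any order. Such sequences of times have entropy about $(\log T)/T$. This way of bounding entropy from below is classical [Ea, RK].

Our main contribution is the matching upper bound. It has to account for all orbits, including those near homoclinic tangencies and those in resonances of arbitrarily high order. We know of no earlier upper bound of the right order. We count pieces of analytic curves, following Yomdin and Newhouse [Yo, Nw], and we use the separatrix map [Ch, Tr2]. A direct use of Yomdin's method loses a power of $T$ at every passage, and hence loses the constant. To avoid this we treat many passages at once with a single subharmonic function, similar to the escape functions of complex Hénon maps [HO].

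Section 2 states the results. Section 3 reduces the problem to one resonance at a time. Section 4 proves the general upper bound, and Section 5 proves the asymptotic formulas.

## 2 Results

### 2.1 Hypotheses

We study maps
$$P(x,I)=\big(x+\omega(I)+f_1(x,I),\ I+f_2(x,I)\big),$$
such as the Poincaré map of (1). Let $J$ be a compact interval, $J_\rho$ its complex $\rho$-neighborhood, and $\mathbb T_\sigma=\{x\in\mathbb C/2\pi\mathbb Z:|\mathrm{Im}\,x|<\sigma\}$. We write $h_{\rm top}(P,U)$ for the topological entropy of $P$ on the largest invariant subset of $U$.

**HP1.** $P$ is real, exact symplectic and holomorphic on $\mathbb T_{2\sigma}\times J_\rho$, where $|f_1|,|f_2|\le C_0\delta$. Moreover $\omega'>0$ on $J$.

The first theorem needs nothing else. For the others, $P=P_\delta$ depends analytically on $\delta$. A *resonance* is a reduced fraction $r=n/m$ with $\omega(I_r)=2\pi r$ for some $I_r\in J$. We assume that the endpoints of $J$ are not resonant. The potential $V_r$ of the resonance has period $2\pi/m$ and is defined by
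$$V_r'(x)=-\frac1m\sum_{j=0}^{m-1}\partial_\delta f_2(x+2\pi jr,I_r)\Big|_{\delta=0}.$$
For (1) it is $2\pi$ times the resonant average of $h_1$.

**HP2.** Each $V_r$ is either constant, or a Morse function whose critical points in one period have distinct values.

A local maximum of $V_r$ gives a hyperbolic orbit $p$ of period $m$, which we call a saddle. Its exponent per iterate is $\chi_p=\lambda_p\sqrt\delta+O(\delta)$, where $\lambda_p^2=-\omega'(I_r)V_r''$ at the maximum. It has two separatrices, which are graphs over $x$ or form a figure eight.

The *flux* of a separatrix is the total area of the lobes on one side of it, over one fundamental domain of $P^m$. When there are two primary homoclinic orbits, this is the area of one lobe. Let $\mathcal A_p$ be the larger of the two fluxes, and put
$$T_p=\frac{\log(1/\mathcal A_p)}{\chi_p}\in(0,\infty].$$
Since $\mathcal A_p$ is exponentially small, $T_p\ge c_p/\delta$.

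### 2.2 Main results

**Theorem 2.1.** *Assume HP1. There are $C,\delta_0>0$, depending only on $\omega,J,\sigma,\rho,C_0$, such that for $0<\delta<\delta_0$*
$$h_{\rm top}(P,\mathbb T\times J)\le C\,\delta\log(1/\delta).$$

The next theorem describes one resonance. Put $U_r=\{|I-I_r|\le L\sqrt\delta\}$, with $L$ fixed and large enough.

**Theorem 2.2.** *Assume HP1, and let $V_r$ be nonconstant and as in HP2. Let $T=\min T_p$ over the saddles of this resonance. For small $\delta$ the following hold.*

*(a) $h_{\rm top}(P,U_r)\le C(\log T)/T+C\delta^{3/2}$.*

*(b) For every $B>0$, whenever $T\le B/\delta$,*
$$h_{\rm top}(P,U_r)=\frac{\log T-\log\log T+O(1)}{T},\tag{2}$$
*where the $O(1)$ term is bounded in terms of $B$, uniformly in $\delta$.*

The last theorem describes the whole phase space.

**Theorem 2.3.** *Assume HP1 and HP2.*

*(a) If the limits $a_p=-\lim_{\delta\to0}\sqrt\delta\log\mathcal A_p\in(0,\infty]$ exist, then*
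$$\lim_{\delta\to0}\frac{h_{\rm top}(P_\delta,\mathbb T\times J)}{\delta\log(1/\delta)}=\sup_p\frac{\lambda_p}{a_p}.$$

*(b) Suppose that one saddle satisfies $\mathcal A_p\ge e^{-B/\sqrt\delta}$ for some $B$ and all small $\delta$. Then there is $m_0$ such that $h_{\rm top}(P_\delta,\mathbb T\times J)$ is given by the right side of (2), with $T$ the minimum of $T_p$ over the saddles of period at most $m_0$.*

#### 2.2.1 Some remarks

- The theorems need neither transversality nor an asymptotic formula for the splitting. Theorem 2.3(b) needs a lower bound for one separatrix only.
- We do not prove lower bounds for lobe areas. In the examples we take them from the literature.
- Changing $\mathcal A_p$ by a power of $\delta$ only changes the $O(1)$ term in (2). So the constants $K$ and $\beta$, which Melnikov theory typically gets wrong [Gu], do not affect the first two terms of the entropy, provided $K\ne0$.
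- We say nothing about entropy with respect to area.

### 2.3 Two examples

Let $S_k(x,I)=(x+I+k\sin x,\ I+k\sin x)$ be the standard map on the torus.

**Corollary 2.4.** *As $k\to0^+$,*
$$h_{\rm top}(S_k)=\frac{k}{\pi^2}\Big(\log\frac1k-\log\log\frac1k+O(1)\Big).$$
*In particular, the bound of Theorem 2.1 is optimal.*

*Proof.* Invariant curves reduce the problem to a compact annulus. The only nonconstant potentials are $V_r=\cos x$, at integer $r$, and $\chi_p=\sqrt k+O(k^{3/2})$. Gelfreich [Ge] proved that there are two primary homoclinic orbits and that the lobe area is $(K+o(1))e^{-\pi^2/\chi_p}$. The constant $K$ is nonzero, see also [Su]. Hence $T=\pi^2/k+O(k^{-1/2})$, and Theorem 2.3(b) applies. ∎

Next, let (1) satisfy the hypotheses of [Gu] at the resonance $0:1$, with a Morse potential having a single maximum. In the notation of that paper, the saddle has exponent $\lambda\varepsilon$ per unit time, where $\varepsilon^2=h_{02}\delta$, and the lobe areas are $e^{-a/\varepsilon}$ times at most a power of $\varepsilon$. Suppose that its constant $f(1)$ is nonzero for one of the two separatrices. Then (2) shows that the entropy of the resonance, per unit time, is
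$$\frac{\lambda h_{02}}{a}\,\delta\Big(\log\frac1\delta-\log\log\frac1\delta+O(1)\Big).$$

## 3 Reduction to a single resonance

### 3.1 Basic notations and known results

The letters $c,C$ denote positive constants independent of $\delta$. We shrink complex domains finitely many times without changing notation. We use the following results.

**(R1)** The variational principle, Ruelle's inequality and Katok's theorem [KH, Supplement]. The last says that an ergodic measure of positive entropy of a smooth surface diffeomorphism is approximated in entropy by transitive horseshoes, arbitrarily close to its support.

**(R2)** Interpolation [Ne, BG]. Let $g$ be real, exact symplectic, holomorphic and $O(\varepsilon)$-close to the identity on a fixed complex domain. On a smaller domain there is a real holomorphic Hamiltonian $N$, with flow $\varphi^t$, such that $g=\varphi^\varepsilon+O(e^{-c/\varepsilon})$ and $\varepsilon X_N=g-\mathrm{id}+O(\varepsilon^2)$.

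**(R3)** Moser's invariant curve theorem, including the case of small twist [SM].

**(R4)** The uniform normal form [FS]. Let $g=\mathrm{id}+\varepsilon X_{H_0}+O(\varepsilon^2)$ be analytic and area preserving, near a saddle of $H_0$. There are canonical coordinates in which $g(\xi,\eta)=(\xi e^{\varepsilon\Omega},\eta e^{-\varepsilon\Omega})$ with $\Omega=\Omega(\xi\eta)$. These coordinates and their inverses are holomorphic and bounded on a domain independent of $\varepsilon$.

### 3.2 The rescaled map

Put $Q=\delta^{-1/100}$. For $r=n/m$ with $m\le Q$ and $I_r$ in or near $J$, define
$$s_r^2=\delta^{3/2}+\sup_{x\in\mathbb T_\sigma}\Big|\frac1m\sum_{j<m}f_2(x+2\pi jr,I_r)\Big|.$$
Only harmonics divisible by $m$ survive in the sum, and the mean of $f_2$ is $O(\delta^2)$ by exactness. Hence
$$s_r^2\le C(\delta e^{-\sigma m}+\delta^{3/2}),\qquad\text{and }\ s_r^2\le C\delta^{3/2}\ \text{ if $V_r$ is constant.}\tag{3}$$

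Let $s_r\le R\le C/(mQ)$ and $|I-I_r|\le5R$. The increments of $x$ and $I$ under $P^m$ are
$$2\pi n+m(\omega(I)-2\pi r)+O(m^2\delta),\qquad \sum_{j<m}f_2(x+2\pi jr,I_r)+O(m^2\delta R+m^3\delta^2).$$
Set $y=(I-I_r)/R$ and $\varepsilon=m\omega'(I_r)R$, so that $c\delta^{3/4}\le\varepsilon\le C/Q$. In these variables $P^m$ becomes
$$g=\mathrm{id}+\varepsilon\big((y,0)+O(s_r^2/R^2)+o(1)\big).$$
Fix a small $\kappa>0$. If $L_0$ is large and $R\ge L_0s_r$, the Hamiltonian given by (R2) satisfies
$$|N-y^2/2|\le\kappa\quad\text{on }\mathbb T_\sigma\times\{|y|<4\}.\tag{4}$$
The error $e^{-c/\varepsilon}$ is $O(\delta^\infty)$.

**Lemma 3.1.** *Let $z$ lie in a region consisting of periodic orbits and nondegenerate centers of $N$, uniformly away from its separatrices. Then $\|Dg^j(z)\|\le\delta^{-C}$ for $0\le j\le\delta^{-2}$.*

*Proof.* In action-angle coordinates, or Birkhoff coordinates near a center, the derivatives of $\varphi^t$ grow polynomially in $t$. Along these iterates $N$ changes by $O(\delta^\infty)$. So $\varphi^{-j\varepsilon}g^j$ is a composition of $j$ maps, each $O(\delta^\infty)$-close to the identity in $C^1$. ∎

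Take $R=L_0s_r$. By (R3), $g$ has invariant curves in $1<y<2$ and in $-2<y<-1$. Let $Z_r$ be the zone between them.

**Lemma 3.2.** *The entropy of an ergodic measure of $P$ in $\mathbb T\times J$ is at most*
$$\max\big(\delta^{3/2},\ \max_r m^{-1}h_{\rm top}(P^m,Z_r)\big).$$

*Proof.* Suppose the measure charges some $Z_r$. Its ergodic components for $P^m$ all have the same entropy, and one of them lives in $Z_r$. This gives the bound.

Otherwise almost every orbit avoids all zones. For a point $(x,I)$ of such an orbit, Dirichlet's theorem gives $r$ with $m\le Q$ and $|I-I_r|\le C/(mQ)$. We have $R:=|I-I_r|\ge L_0s_r$. At this scale the point has $|y|=1$, so Lemma 3.1 applies by (4). The orbit therefore splits into segments of length at least $\delta^{-2}/2$, each with derivative at most $\delta^{-C}$. Its exponent is at most $\delta^{3/2}$, and Ruelle's inequality concludes. ∎

## 4 Proof of Theorem 2.1

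### 4.1 Counting arcs

By (R1) it is enough to bound the entropy of a transitive horseshoe $\Lambda$. That entropy is the growth rate of separated sets in $\Lambda\cap\gamma$, where $\gamma$ is any small arc of the unstable manifold of a periodic point, containing that point in its interior. The arc $\gamma$ is analytic, and we parameterize it by a real interval.

We cover the parameters of $\Lambda\cap\gamma$ by complex discs $D$ with real centers. We write $2D$ for the concentric disc of double radius. A disc is *good up to time $t$* if all iterates of $\gamma$ up to time $t$ are holomorphic on $2D$ and have image of small diameter.

By Cauchy's estimates, a good disc contains a bounded number of $(t,\rho)$-separated points, for each fixed $\rho$. So if $\mathcal N(t)$ good discs suffice, then
$$h_{\rm top}(\Lambda)\le\limsup_{t\to\infty}t^{-1}\log\mathcal N(t).\tag{5}$$

### 4.2 A subdivision lemma

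**Lemma 4.1.** *Let $D$ be the unit disc and $\Omega_0=2D$. For $j=1,\dots,n$, let $\zeta_j$ be holomorphic on $\Omega_{j-1}$, and put $\Omega_j=\{t\in\Omega_{j-1}:|\zeta_j|<2\}$. Suppose there are $K_j\ge3$ and $C_1\ge1$ such that*

1. *$|\zeta_j|\le C_1K_j$ on $\Omega_{j-1}$;*
2. *for $j\ge2$, $|\zeta_j|\ge K_j$ wherever $1\le|\zeta_{j-1}|<2$.*

*Let $A$ be a subset of $[-1,1]\cap\Omega_n$ on which all $|\zeta_j|\le1/2$. Then $A$ is covered by at most $C_2^n(\sum_j\log K_j)^3$ discs, centered in $A$, whose doubles lie in $\Omega_n$. The constant $C_2$ depends only on $C_1$.*

*Proof.* We first build one subharmonic function that detects $\Omega_n$. Put $\Delta_n=1$, $B_n=0$, and
$$\Delta_{j-1}=\Delta_j\log_2(4C_1),\qquad B_{j-1}=B_j+\Delta_j\log(K_j/2),\qquad L_j=\Delta_j\log|\zeta_j|+B_j.$$
Let $v_n=\log^+|\zeta_n|$ on $\Omega_{n-1}$. Going backwards, define on $\Omega_{j-2}$
$$v_{j-1}=\begin{cases}v_j&\text{where }|\zeta_{j-1}|<1,\\ \max(v_j,L_{j-1})&\text{where }1\le|\zeta_{j-1}|<2,\\ L_{j-1}&\text{where }|\zeta_{j-1}|\ge2.\end{cases}$$
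In the middle region $v_j=L_j$, which lies between $B_j+\Delta_j\log K_j$ and $B_j+\Delta_j\log(C_1K_j)$. So $L_{j-1}<v_j$ near $|\zeta_{j-1}|=1$, and $L_{j-1}>v_j$ near $|\zeta_{j-1}|=2$. Therefore $v_{j-1}$ is subharmonic and locally Lipschitz.

The function $v=v_1$ equals $\log^+|\zeta_n|$ on $\Omega_n$, and is at least $\log2$ outside $\Omega_n$. It satisfies $0\le v\le M:=C^n\sum\log K_j$. By Caccioppoli's inequality,
$$\int_{\frac32D}|\nabla v|^2\le CM^2.$$

For $t\in A$, let $d(t)$ be the minimum of $1/10$ and the distance from $t$ to $\Omega_0\setminus\Omega_n$. Schwarz's lemma, applied successively to $\zeta_1,\dots,\zeta_n$, gives $d(t)\ge\frac1{10}\prod(4C_1K_j)^{-1}$. So $d$ takes values in at most $C\sum\log K_j$ dyadic ranges $[s,2s)$.

In each range choose a maximal $s/2$-separated set of points of $A$. The discs of radius $s/2$ around them cover that part of $A$, and their doubles lie in $\Omega_n$. It remains to count these points. There are $O(1)$ of them if $2s>1/10$.

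Otherwise, let $t$ be one of them. Schwarz's lemma gives $v=0$ on $D(t,s/5)$. There is $t'$ with $|t'-t|<2s$ and $v(t')\ge\log2$, so the mean of $v$ on $D(t',s)$ is at least $\log2$. By Poincaré's inequality, $\int_{D(t,3s)}|\nabla v|^2\ge c$. These discs have bounded overlap, so there are at most $CM^2$ points. ∎

### 4.3 The entropy of a zone

**Proposition 4.2.** *If $g=\varphi^\varepsilon+O(e^{-c/\varepsilon})$ and $N$ satisfies (4), then $h_{\rm top}(g,\{|y|\le2\})\le C\varepsilon^2\log(1/\varepsilon)$, uniformly in $N$.*

The critical points of $N$ may be arbitrarily degenerate.

*Proof.* The Morse lemma in $y$ gives coordinates $(x,Y)$ in which
$$N=Y^2/2+U(x),\qquad \dot x=Y/\beta,\qquad \dot Y=-U'(x)/\beta,$$
where $\beta(x,Y)$ is holomorphic and close to $1$.

Let $\varrho=e^{-c'/\varepsilon}$, with $c'$ small. Up to an error $O(\varrho)$ we may replace $U$ by a nonconstant real trigonometric polynomial of degree $O(1/\varepsilon)$. Let $n=c_1/\varepsilon$. We take $c_1$ so small that changes of size $\sqrt\varrho$ in the initial point or in the vector field move orbits by $o(1)$ up to time $n$. In particular we may replace $g$ by the flow during this time.

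We show that a good disc can be covered, on its real points, by $n^C$ discs which remain good for a further time $n$ of the flow. That time corresponds to $n/\varepsilon$ iterates of $g$, so (5) then gives the proposition.

*Step 1: avoiding critical values.* For an energy $e$, let $d(e)=\kappa\min(1,\operatorname{dist}(e,\mathcal V))$, where $\mathcal V$ is the set of the $O(n)$ complex critical values of $U$. Translate a real point vertically by $j\varrho$, where $j$ has the sign of $Y$ and $|j|\le Cn$. The resulting energies are at least $\varrho^2/2$ apart, so one of them has $d\ge\varrho^3$. Translating the whole arc in this way is harmless. At the cost of a factor $O(n)$, we may therefore consider only real points with $d\ge\varrho^3$.

*Step 2: charts.* Let $(x_0,Y_0)$ be such a point, with energy $e_0$ and $d=d(e_0)$. We define a coordinate $\xi$ on the nearby complex energy levels.

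- If $Y_0^2\le d/10$, put $\xi=10(Y-Y_0)/\sqrt d$ and $x=U^{-1}(e-Y^2/2)$. The branch of $U^{-1}$ is univalent on the disc of center $e_0$ and radius $d/\kappa$, and it omits the real critical points. Koebe's theorems give $d/|U'|\le C\kappa$ and bounded distortion.
- If $Y_0^2>d/10$, put $\xi=(x-x_0)/\ell$ and $Y=\pm\sqrt{2(e-U(x))}$. Here $\ell\le\kappa$ is the largest radius such that $|U(x)-U(x_0)|\le Y_0^2/10$ for $|x-x_0|\le\ell$.

In both cases $(\xi,e)$ is a holomorphic chart of small diameter on $\{|\xi|<1,\ |e-e_0|<d/100\}$. In it the time element is $\psi(\xi,e)\,d\xi$, and $\log(\psi/\psi(0,e_0))$ is bounded by a constant.

*Step 3: cutting the arc.* Put $\theta=n^{-2}$. We cover the real points by $n^C$ discs such that, on each doubled disc and in the chart of its center,
$$|e-e_0|\le\theta d,\qquad|\xi|\le\theta.\tag{6}$$

First divide the possible energies into $n^C$ intervals of length $c\theta d$. This is possible because $\mathcal V$ has $O(n)$ points and $\log(1/\varrho)=O(n)$. Fix one interval and an energy $e_*$ in it.

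Points with charts of the first type fall into $O(1/\theta)$ classes, according to the value of $Y/\sqrt d$. For the second type, the logarithmic derivative of $U-e_*$ shows that $\ell\ge(c/n)\min(1,\operatorname{dist}(x_0,\{U=e_*\}))$, and this distance is at least $\varrho^4$. So the values of $x_0$ fall into $n^C$ intervals of length $c\theta\ell$.

For each class, apply Lemma 4.1 with one function, first to the rescaled energy and then to the rescaled $Y$ or $x$. These functions are bounded by $e^{Cn}$, so each application costs a factor $O(n^3)$. This gives (6).

*Step 4: following the orbit.* Follow the real orbit of the center for time $n$, starting a new chart whenever $|\xi|$ reaches $1/10$. The time spent in a completed chart is comparable to its $|\psi|$.

If the first chart is never completed, then $n\le C|\psi|$. Gronwall's inequality for $\dot\xi=1/\psi$ keeps all orbits of the doubled disc within $O(\theta)$ of the real orbit.

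Otherwise, consider a level $e$ with $|e-e_0|\le\theta d$. The time needed to go between two real values of $\xi$ differs from the time on the level $e_0$ by a factor $1+O(\theta)$. The point $\xi=0$ of the next chart is displaced by $O(\theta)$ in the old coordinate. Indeed, it is not displaced at all if the two charts have the same type. If their types differ, then $Y^2\asymp d$, and Koebe's theorem gives $\ell\asymp d/|U'|$.

All these time errors, and the one caused by the initial value of $\xi$, add up to $O(\theta n)$. Thus each point of the doubled disc reaches, in complex time $s+O(\theta n)$, a point within $O(\theta)$ of the real orbit at time $s\le n$. The vector field is bounded, so the real-time orbits stay within $O(\theta n)=O(1/n)$ of each other. ∎

For the zone $Z_r$ we have $\varepsilon\asymp ms_r$. Proposition 4.2 gives
$$m^{-1}h_{\rm top}(P^m,Z_r)\le Cms_r^2\log(1/\delta).\tag{7}$$
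Together with (3) and Lemma 3.2, this proves Theorem 2.1. ∎

## 5 Proof of Theorems 2.2 and 2.3

Fix $r$ and take $R=L\sqrt\delta$. Then $\varepsilon\asymp\sqrt\delta$ and $g=\mathrm{id}+\varepsilon X_{H_0}+O(\varepsilon^2)$, where $H_0$ is $y^2/2$ plus a positive multiple of $V_r$. We work with $g$ near the separatrices of one saddle $p$, and write
$$\mathcal A=\mathcal A_p,\qquad\chi=m\chi_p\asymp\varepsilon,\qquad T=\chi^{-1}\log(1/\mathcal A)=T_p/m.$$
Dividing the entropy of $g$ by $m$ only changes the $O(1)$ term in (2).

### 5.1 The separatrix map

In the coordinates (R4), put
$$w=\int_0^{\xi\eta}\Omega,\qquad t^u=\Omega^{-1}\log|\xi|,\qquad t^s=-\Omega^{-1}\log|\eta|.$$
The map $g$ preserves $w$ and adds $\varepsilon$ to $t^u$ and $t^s$. The pairs $(t^u,w)$ and $(t^s,w)$ are canonical.

If $m>1$, we carry these coordinates to the other points of the orbit of $p$ by $P$. The formulas below are then the same at all $m$ points, up to bounded integer shifts of the constants $n_s$, which play no role.

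Label the separatrices by $s=\pm$. Choose signs so that an orbit with $w>0$ next follows the same separatrix, and an orbit with $w<0$ follows the other one.

We call each passage along a separatrix a *site*. Site $j$ has a type $s_j$, energies $w_{j-1}$ before it and $w_j$ after it, and a time $\tau_j=i-t^u(g^iz)/\varepsilon$. Here $i$ is any iterate at the start of the passage.

The passage is made by an iterate of $g$ of order $1/\varepsilon$. This iterate is bounded on a fixed complex domain and commutes with $g$. Therefore, with $s=s_j$,
$$w_j=w_{j-1}+\widehat\Theta_s(\tau_j,w_{j-1}),\qquad\tau_{j+1}=\tau_j+\frac{t^s-t^u}{\varepsilon}(w_j)+\Xi_s(\tau_j,w_{j-1}),$$
where $t^s-t^u=\Omega^{-1}\log(1/|\xi\eta|)$. The functions $\widehat\Theta_s$ and $\varepsilon\Xi_s$ are $1$-periodic in $\tau$, holomorphic and bounded for $|\mathrm{Im}\,\tau|<c/\varepsilon$ and $|w|<\rho_1$. Their $k$-th Fourier coefficients are thus $O(e^{-c|k|/\varepsilon})$. Exactness gives $\langle\widehat\Theta_s\rangle=-\langle\widehat\Theta_s\,\partial_\tau\Xi_s\rangle$ for the means in $\tau$.

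Put $\Theta_s=\widehat\Theta_s(\cdot,0)$ and $W_s=\sup_{|\mathrm{Im}\,\tau|\le1}|\Theta_s|$, and choose the labels so that $W_+\ge W_-$. The mean of $\Theta_s$ is $O(e^{-c/\varepsilon}W_s)$, and
$$w_j=w_{j-1}+\Theta_s(\tau_j)+O(e^{-c/\varepsilon}|w_{j-1}|).\tag{8}$$
When the energies are exponentially small, we also have
$$\tau_{j+1}=\tau_j+\chi^{-1}\log(1/|w_j|)+n_s+O(e^{-c/\varepsilon}),\qquad n_s=O(1/\varepsilon).\tag{9}$$
Both formulas hold for complex variables, with $|w_j|$ in the logarithm replaced by $\pm w_j$.

The flux of the separatrix $s$ is comparable to $\varepsilon^2$ times the integral of the positive part of $\Theta_s$, and also of its negative part. Combining this with the bound on Fourier coefficients gives
$$\mathcal A\le W_+\le\varepsilon^{-3}\mathcal A^{1-C\varepsilon}.\tag{10}$$

**Confinement.** Put $w_*=\varepsilon^{-10}W_+$. (If $W_+=0$, take $w_*$ arbitrarily small.) Use the variables $(\tau,\chi^{-1}\log|w|)$ near $|w|=w_*$ and near $|w|=\rho_1/2$, with $\rho_1$ small. There the return map, or its square when $w<0$, is $O(\varepsilon^9)$-close to an integrable twist map. By (R3) it has invariant curves. The inner curves bound an invariant *layer* in which $|w|\le2w_*$.

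Between the inner and outer curves use the norm $|d\tau|+\varepsilon^{-3}|dw/w|$. Since $\widehat\Theta_s$ and $\partial_\tau\widehat\Theta_s$ are $O(\varepsilon^{10}|w|)$ there, one return expands this norm by at most $1+C\varepsilon^2$. A return takes at least $c/\varepsilon$ iterates, so the exponents are $O(\varepsilon^3)$. Beyond the outer curves of all the saddles, Lemma 3.1 applies.

Hence invariant measures outside the layers have entropy $O(\delta^{3/2})$. It remains to estimate the entropy of one layer.

### 5.2 The lower bound

Let $\mathcal A>0$, and let $s$ be the separatrix with flux $\mathcal A$. There are $\tau^\pm$, less than $1$ apart, with $\Theta_s(\tau^+)\ge3\mathcal A$ and $\Theta_s(\tau^-)\le-3\mathcal A$. Let $\mathcal R$ be the rectangle with $\tau$ between $\tau^-$ and $\tau^+$, and $0\le w\le\mathcal A$.

Take a path joining the two vertical sides of $\mathcal R$. By (8), it has a subpath on which the new energy runs through $(0,\mathcal A]$. By (9), the new time then covers $[n_0-1,\infty)$, for some $n_0=T+O(1/\varepsilon)$. So for every integer $k\ge n_0+2$, a subpath is mapped onto a path crossing $\mathcal R+(k,0)$.

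By induction, every finite sequence of such integers $k$ is realized by an orbit. If we use only multiples of $3$, different sequences give orbits that separate by at least $c\varepsilon$. The entropy is therefore at least the solution $\mathfrak h$ of
$$\sum_{k\ge n_0+2,\ 3\mid k}e^{-\mathfrak hk}=1.$$
Since $T\ge c\varepsilon^{-2}$, this solution is $(\log T-\log\log T+O(1))/T$.

### 5.3 The upper bound

Let $\Lambda$ be a horseshoe in the layer. Passing to a sub-horseshoe of almost the same entropy, we may assume that it avoids the saddle. Its return times $k_j=\lfloor\tau_{j+1}-\tau_j\rfloor$ are then bounded.

We use (5) in the variables of the separatrix map. A disc is now *good up to site $i$* if, on its double and for all $j\le i$:

- the variables $(\tau_j,w_{j-1})$ are holomorphic and follow one sequence of separatrices;
- $\tau_j$ stays within $1$, and $\chi^{-1}\log(\pm w_{j-1})$ within $3$, of its value at the center.

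Subdividing into a bounded number of discs makes these variations as small as we wish. The *cost* of a step is the number of discs needed to replace one good disc.

Until the proof of part (a), assume $\mathcal A\ge e^{-B/\varepsilon}$ and let constants depend on $B$. By (9) and (10), all $k_j\ge T_-:=T-C\varepsilon^{-1}\log(1/\varepsilon)$. We call a site $j$ of a real orbit

- *mild* if $|w_{j-1}|\ge10W_{s_j}$;
- *soft* if $|w_{j-1}|>\varepsilon^{-1/2}W_{s_j}$, and *hard* otherwise;
- *deep* if $|w_{j-1}|<\mathcal A^6$.

**Lemma 5.1.** *A mild site costs at most $C/\varepsilon$, without prescribing its return time. If sites $j-1$ and $j$ are soft, then sites $j,\dots,j+6$ are mild.*

*Proof.* At a mild site, (8) shows that $\log(\pm w_j)$ is holomorphic, with bounded variation on the doubled disc. By (9), $\tau_{j+1}$ varies by $O(1/\varepsilon)$. A uniform subdivision gives the first claim.

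Suppose one of the two soft sites has type $+$. Then $|w_{j-1}|\ge\varepsilon^{-1/2}W_+/2$, and the next seven sites barely change $w$. If both have type $-$, then $w_{j-1}>\varepsilon^{-1/2}W_-$ is positive. The orbit then stays on the separatrix $-$, and the same conclusion holds. ∎

The next lemma is the main step. A *block* is a run of sites $i,\dots,i+n-1$ in which no two consecutive sites are soft, and no site after the first is deep.

**Lemma 5.2.** *A block with prescribed return times $k_i,\dots,k_{i+n-1}$ costs at most $C^n(\sum k_j)^3$.*

The point is that the exponent $3$ does not depend on $n$.

*Proof.* We fix small constants $r_*<b$ below. Subdivide the disc so that $\tau_i$ varies by at most $r_*/4$. Divide the real points into $C^n$ classes, each with the same types and signs, and with each $\tau_j$ determined to within $r_*/4$. Fix a class and a reference orbit $(\tau_j^0,w_j^0)$ in it. Put
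$$u_j=\tau_j-\tau_j^0,\qquad z_{j+1}=u_j+\frac{w_j^0-w_j}{\chi w_j^0},\qquad S_j=\max(W_{s_j},\chi|w^0_{j-1}|).$$
By (9), as long as the $z$'s have modulus at most $1$, the orbit is holomorphic and $u_{j+1}=z_{j+1}+O(\varepsilon)$. Substituting in (8) gives, for $j>i$,
$$-\chi w_j^0\,z_{j+1}=F_j(z_j)+\chi w^0_{j-1}u_{j-1}+O(\varepsilon S_j),\tag{11}$$
where
$$F_j(z)=\Theta_{s_j}(\tau_j^0+z)-\Theta_{s_j}(\tau_j^0)-\chi(w^0_{j-1}+w^0_j)\,z.$$

Site $j$ is not deep, so $S_j\ge e^{-7B/\varepsilon}$. The harmonics of $\Theta_{s_j}$ beyond a fixed order therefore contribute $o(S_j)$. Moreover, if $S_j>W_{s_j}$, the explicit linear term of $F_j/S_j$ has coefficient $\pm2+o(1)$. So $F_j/S_j$ is $o(1)$-close to a compact family of nonzero entire functions, each the sum of a trigonometric polynomial of bounded degree and a linear function.

By compactness, for every $b'\in(0,1/10]$ there are $\gamma(b'),r_*(b')>0$ with the following property. For each $F_j$ there is $r_j\in[r_*(b'),b']$ such that
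$$|F_j(z)|\ge\gamma(b')S_j\qquad\text{for }r_j\le|z|\le2r_j.$$
Put $\gamma_1=\min(\gamma(1/10),1)$ and $b=\gamma_1/20$. Choose $r_j$ with $b'=1/10$ at soft sites and with $b'=b$ at hard sites. Put $r_{i+n}=b$, and let $r_*<b$ be a lower bound for all these radii.

We check the hypotheses of Lemma 4.1 for the functions $z_j/r_j$, $j=i+1,\dots,i+n$. If $i<j<i+n$, then (11) gives $|z_{j+1}|\le CS_j/(\chi|w_j^0|)$ on the domain of definition. Now let $r_j\le|z_j|<2r_j$.

- At a hard site, $\chi|w^0_{j-1}|=O(\varepsilon^{1/2})S_j$. So $|z_{j+1}|\ge\frac12\gamma(b)S_j/(\chi|w_j^0|)$, which is at least $c\varepsilon^{-1/2}$.
- At a soft site, both neighbors are hard or lie at the ends. So $|u_{j-1}|\le3b$ and $r_{j+1}\le b$. Then $|z_{j+1}|\ge\frac12\gamma_1S_j/(\chi|w_j^0|)\ge\gamma_1/4\ge5r_{j+1}$, because $\chi|w_j^0|\le2S_j$.

In both cases the lower bound is comparable to the upper bound, and exceeds $3r_{j+1}$. For the first function only an upper bound is needed, and (8) gives $|z_{i+1}|/r_{i+1}\le1/|w_i^0|$.

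All the constants $K$ obtained in this way satisfy $\log K\le\log(1/|w_j^0|)\le k_j$. On the class, $|z_j/r_j|\le1/2$. Lemma 4.1 now gives $C^n(\sum k_j)^3$ discs, which are good up to site $i+n$. ∎

**Proof of Theorem 2.2(b).** Cut each orbit of $\Lambda$ into *units*. Start a block, and continue it until the next site $j$ is deep, or until $j-1$ and $j$ are both soft.

- In the first case the unit ends, and a new block starts at $j$. By (9), the last return time of the unit is at least $5T$.
- In the second case we append the seven mild sites given by Lemma 5.1, and then start a new block.

The code of a unit consists of the return times of its block and the way it ends. Give it the weight
$$(\text{cost})\times e^{-\mathfrak h\cdot(\text{minimal duration})},\qquad\mathfrak h=\frac{\log T-\log\log T+C_3}{T}.$$
We show that the weights of all codes add up to less than $1$.

We have $e^{-\mathfrak hT_-}\le2e^{-C_3}(\log T)/T$ and $(\sum k_j)^3\le T^3\prod(1+k_j/T)^3$. So the blocks of length $n$ have total weight at most $T^3q^n$, where
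$$q=C\sum_{k\ge T_-}(1+k/T)^3e^{-\mathfrak hk}\le C\,\frac{e^{-\mathfrak hT_-}}{\mathfrak h}\le Ce^{-C_3}.$$
Fix $C_3$ so that $q\le1/2$. Recall that $T\asymp\varepsilon^{-2}$. The units ending before a deep site have total weight at most
$$CT^3e^{-5\mathfrak hT}/\mathfrak h=O\big(T^{-1}\log^4T\big).$$
The units ending with seven mild sites have total weight at most
$$T^3\big(C\varepsilon^{-1}e^{-\mathfrak hT_-}\big)^7=O\big(\varepsilon\log^7(1/\varepsilon)\big).$$
Both tend to zero.

Summing over sequences of units, the last of which may be incomplete, gives $\mathcal N(t)\le C(\varepsilon,\Lambda)\,e^{\mathfrak ht}$. By (5), the entropy of the layer is at most $\mathfrak h$. With Section 5.2, this proves (2) for the layer.

Finally, take the maximum over the finitely many saddles of the resonance. Those with $T_p>B'/\delta$, for $B'$ large enough, do not affect it, by the estimate proved next. ∎

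**Proof of Theorem 2.2(a).** Make no assumption on $\mathcal A$, and use only blocks of length one. For them the proof of Lemma 5.2 uses only the upper bound for $z_{i+1}$. So a site with return time $k$ costs $Ck^3$, with $C$ independent of $B$.

By (9) and (10), $k\ge T/2$. For $\mathfrak h=10(\log T)/T$ we have $\sum_{k\ge T/2}Ck^3e^{-\mathfrak hk}<1$. So the layer has entropy at most $10(\log T)/T$. If $\mathcal A=0$, the same argument gives a bound that tends to zero with $w_*$. Measures outside the layers contribute $O(\delta^{3/2})$. ∎

### 5.4 The whole phase space

**Proof of Theorem 2.3.** By (3) and (7), the zones with $m>m_0$ or with constant potential contribute at most
$$\Big(C\sup_{m>m_0}me^{-\sigma m}+o(1)\Big)\,\delta\log(1/\delta).\tag{12}$$
The remaining zones are finite in number, and Theorem 2.2 applies to each of them. Lemma 3.2 combines these estimates.

For (a), a saddle with $a_p<\infty$ has $T_p\sim a_p/(\lambda_p\delta)$, so its layer has entropy $(\lambda_p/a_p+o(1))\,\delta\log(1/\delta)$. A saddle with $a_p=\infty$ contributes $o(\delta\log(1/\delta))$. Letting $m_0\to\infty$ in (12) gives the limit.

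For (b), the given saddle contributes at least $c\,\delta\log(1/\delta)$. Choose $m_0$, at least its period, so that (12) is smaller than half of this amount. The maximum is then attained among the saddles of period at most $m_0$, and it is given by (2). ∎
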